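\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exas}[theo]{Examples}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Markov operators of algebraic polymorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Markov operators of algebraic polymorphisms of arbitrary compact groups. Up to unitary equivalence such an operator is described by the unitary operator of a group automorphism and a sequence of multiplicities, and we determine exactly which sequences occur. We also compute the spectrum, which is the same on all $L^p$-spaces and on the continuous functions. This extends, and partly corrects, the spectral theorem of Schmidt and Vershik for finite-to-one toral polymorphisms. The Markov operators of the ergodic polymorphisms of $\TT^m$ form exactly $6$, $15$ and $28$ unitary equivalence classes for $m=1,2,3$, and $6m+13$ classes for $m\ge4$.

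A toral polymorphism is a factor of an automorphism of some torus if and only if it is connected and its spectrum is not the unit disc. Finally, we classify the left and right nondeterministic toral polymorphisms up to metric isomorphism.
\end{abstract}

\maketitle

\section{Polymorphisms of compact groups}

\begin{defi}\label{d:basic}
Let $G$ be a compact Hausdorff group with normalized Haar measure $\lambda_G$. Following \cite{SV}, we call a closed subgroup $\sP\subset G\times G$ which projects onto both coordinates a \emph{correspondence}, or \emph{algebraic polymorphism}, of $G$. Interchanging the coordinates gives the correspondence $\sP^*$. For $n\ge0$ let $\sP^n$ be the set of endpoints $(x_0,x_n)$ of paths $x_0,\dots,x_n$ with $(x_i,x_{i+1})\in\sP$ for $0\le i<n$. The closed normal subgroups
$$
K_n=\{g:(g,1)\in\sP^n\},\qquad L_n=\{g:(1,g)\in\sP^n\}
$$
increase with $n$, and we write $K_\infty$, $L_\infty$ for the closures of their unions. There is an isomorphism $\eta\colon G/K_1\to G/L_1$ such that $(x,y)\in\sP$ if and only if $\eta(xK_1)=yL_1$ (\cite[Proposition 1.3]{SV}).

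\smallskip(1) The \emph{Markov operator} $V=V_\sP$ is given by
$$
(Vf)(y)=\int_{K_1}f(xg)\,d\lambda_{K_1}(g),\qquad(x,y)\in\sP.
$$
It is a contraction of $C(G)$ and of every $L^p(G)$, and $V_{\sP^*}=V^*$ on $L^2(G)$. We call $\sP$ \emph{ergodic} if every $V$-invariant function in $L^2(G)$ is constant.

\smallskip(2) A \emph{factor} of $\sP$ is its image under $\phi\times\phi$ for a continuous surjective homomorphism $\phi\colon G\to G'$. If $\phi$ is bijective, the two correspondences are \emph{algebraically isomorphic}. The factor on a quotient $G/H$ is denoted by $\sP_H$.

\smallskip(3) For a compact group $A$ and $1\le k\le\infty$, the \emph{shift register} $\sR_k(A)$ is the correspondence $\{(x,y):y_i=x_{i+1}\text{ for }1\le i<k\}$ of $A^k$, where $A^\infty=A^\NN$. Its group $K_n$ consists of the points supported in the first $n$ coordinates. Its group $L_n$ consists of the points supported in the last $n$ coordinates if $k<\infty$, and is trivial if $k=\infty$.
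\end{defi}

Schmidt and Vershik \cite[Theorem 2.6]{SV} describe the spectrum of $V$ in $L^2$, as a set, when $G$ is a torus and $K_1,L_1$ are finite. In Theorems \ref{t:main} and \ref{t:spectrum} we remove both hypotheses and describe the operator itself as well as its spectrum.

Put $d(G)=\dim L^2(G)$. This is the order of $G$ if $G$ is finite, and otherwise the cardinality of the set $\widehat G$ of classes of irreducible unitary representations. For a closed normal subgroup $H$ let $H^\perp\subset\widehat G$ be the set of representations trivial on $H$, which determines $H$. Averaging over $H$ is the orthogonal projection $E_H$ onto $L^2(G/H)=\bigoplus_{\pi\in H^\perp}\mathcal H_\pi$, where $\mathcal H_\pi$ is the span of the matrix coefficients of $\pi$.

For $f\in C(G)$, the value $V^nf(y)$ is the integral of $f$ against a probability measure on the coset $\{x:(x,y)\in\sP^n\}$ of $K_n$. The left translations $\tau_af(x)=f(ax)$ satisfy $V\tau_a=\tau_bV$ for $(a,b)\in\sP$, so this measure is $K_n$-invariant. Hence $V^n=V_{\sP^n}$. The formula $Vf=(E_{K_1}f)\circ\eta^{-1}$, applied to $\sP^n$, now gives
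\begin{equation}\label{eq:proj}
V^{*n}V^n=E_{K_n},\qquad V^nV^{*n}=E_{L_n}.
\end{equation}

Define a bijection $T\colon K_1^\perp\to L_1^\perp$ by $T\pi=\pi\circ\eta^{-1}$. Then $V$ maps $\mathcal H_\pi$ unitarily onto $\mathcal H_{T\pi}$ if $\pi\in K_1^\perp$, and annihilates it otherwise. By \eqref{eq:proj}, $T^n$ has domain $K_n^\perp$ and range $L_n^\perp$. The orbits of this partially defined map partition $\widehat G$; we call them \emph{chains}. The last elements of chains are the points outside $K_1^\perp$, and the first elements are the points outside $L_1^\perp$. Therefore, for $k\ge1$,
\begin{equation}\label{eq:chains}
\begin{aligned}
K_k\ne K_{k-1}&\iff\text{some chain of cardinality $\ge k$ has a last element}\\
&\iff K_1\not\subset L_{k-1},\\
L_k\ne L_{k-1}&\iff\text{some chain of cardinality $\ge k$ has a first element}.
\end{aligned}
\end{equation}

Let $S$ be the unilateral shift, and let $J_k$ be the nilpotent Jordan block on $\mathbb C^k$, so that $J_1=0$. For an automorphism $\alpha$ we put $U_\alpha f=f\circ\alpha^{-1}$.

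\begin{prop}\label{p:decomp}
Let $N=K_\infty L_\infty$. Then $\sP_N$ is the graph of an automorphism $\alpha$ of $Y=G/N$, and $V$ is unitarily equivalent to
\begin{equation}\label{eq:HW}
U_\alpha\oplus s_+S\oplus s_-S^*\oplus\bigoplus_{k\ge1}\mu_kJ_k,
\end{equation}
where the multiplicities are the cardinals
\begin{equation}\label{eq:mult}
\begin{gathered}
s_+=\rank E_{K_\infty}(1-E_{L_1}),\qquad s_-=\rank E_{L_\infty}(1-E_{K_1}),\\
\mu_k=\rank E_{L_{k-1}}(1-E_{K_1})(1-E_{L_k}).
\end{gathered}
\end{equation}
These cardinals and the unitary equivalence class of $U_\alpha$ form a complete system of unitary invariants of $V$.
\end{prop}

\begin{proof}
The set $N^\perp=K_\infty^\perp\cap L_\infty^\perp$ is the union of the chains without endpoints, and $T$ maps it onto itself. Hence $\eta(N/K_1)=N/L_1$, so that $\eta$ induces an automorphism $\alpha$ of $Y$, and $V=U_\alpha$ on $L^2(Y)$. Any other chain, say that of $\pi$, contributes $\dim\mathcal H_\pi$ copies of $S$ if it has only a first element, of $S^*$ if it has only a last element, and of $J_k$ if it has both and has cardinality $k$. Counting endpoints gives \eqref{eq:mult}. By \eqref{eq:proj}, the projections in \eqref{eq:mult} and $E_N$ are determined by $V$.
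\end{proof}

\begin{rema}
The use of orbits in $\widehat G$ goes back to Halmos \cite{Ha}. That $V$ is a partial isometry was noted for a class of abelian examples by Cuntz and Vershik \cite[Section 4]{CV}. Neretin \cite[Section 1]{Ne} proved this, together with the compatibility of Markov operators with products, in the wider setting of second countable locally compact groups. Every operator whose powers are partial isometries has a decomposition of the form \eqref{eq:HW}, by a theorem of Halmos and Wallen \cite{HW}. For general operators the multiplicities are arbitrary. The problem is to find the restrictions imposed by the group structure.
\end{rema}

\begin{lemm}\label{l:two}
Let $A,B$ be nontrivial closed normal subgroups of a compact group $\Gamma$. Then $(1-E_A)(1-E_B)\ne0$. If $\Gamma$ is infinite, this projection has rank $d(\Gamma)$.
\end{lemm}

\begin{proof}
Put $\Omega=\widehat\Gamma\smallsetminus(A^\perp\cup B^\perp)$. We claim that there is a finite set $\mathcal T$ of finite-dimensional representations such that, for every $\sigma\in\widehat\Gamma$, one of the representations $\sigma\otimes\tau$, $\tau\in\mathcal T$, has all its irreducible constituents in $\Omega$. Recall that an irreducible representation which is nontrivial on a normal subgroup has no nonzero vector fixed by that subgroup.

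If $A\cap B\ne\{1\}$, choose an irreducible $\tau$ which is nontrivial on $A\cap B$. Either $\sigma\in\Omega$, or $\sigma$ is trivial on $A\cap B$, and then $\sigma\otimes\tau$ has no nonzero $(A\cap B)$-fixed vector. So $\mathcal T=\{1,\tau\}$ will do. If $A\cap B=\{1\}$, choose $\tau_A\in B^\perp\smallsetminus A^\perp$ and $\tau_B\in A^\perp\smallsetminus B^\perp$. Tensor $\sigma$ with $\tau_A$ if $\sigma\in A^\perp$, and with $\tau_B$ if $\sigma\in B^\perp$. The result has no nonzero vector fixed by $A$ or by $B$, so we may take $\mathcal T=\{1,\tau_A,\tau_B,\tau_A\otimes\tau_B\}$.

It follows that $\Omega\ne\varnothing$, and that every $\sigma$ is a constituent of some $\omega\otimes\bar\tau$ with $\omega\in\Omega$, $\tau\in\mathcal T$. Thus $\widehat\Gamma$ is a union of finite sets indexed by $\Omega$, and $|\Omega|=|\widehat\Gamma|$ if $\Gamma$ is infinite.
\end{proof}

We call $(Y,\alpha)$ the \emph{automorphic part} of $\sP$.

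\begin{theo}\label{t:main}
Let $\alpha$ be an automorphism of a compact group $Y$, let $s_+,s_-,\mu_1,\mu_2,\dots$ be cardinals, and put
$$
r_n=d(Y)+\aleph_0\cdot(s_++s_-)+\sum_{k>n}(k-n)\mu_k,\qquad n\ge0.
$$
There exists a correspondence of a compact group with automorphic part $(Y,\alpha)$ and with these multiplicities if and only if the following conditions hold for all $k\ge1$.
\begin{enumerate}
\item Each of $s_+,s_-$ is either $0$, or infinite and at least $d(Y)$.
\item If $\mu_k=0$, then $\mu_{k+1}=0$ and $s_+s_-=0$.
\item If $r_{k-1}$ is infinite, then $\mu_k\in\{0,r_{k-1}\}$.
\item If $r_{k-1}$ is finite, then $r_k^2$ divides $r_{k-1}r_{k+1}$.
\end{enumerate}
The correspondence can then be chosen as a direct product of the graph of $\alpha$ with shift registers over abelian groups and the conjugate of one such register.
\end{theo}

\begin{proof}
\emph{Necessity.} By \eqref{eq:proj} and \eqref{eq:HW}, $r_n=\rank V^n=d(G/L_n)$.

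If $s_+\ne0$, then $K_\infty^\perp$ contains an infinite chain with a first element. So $G/K_\infty$ is infinite and the image of $L_1$ in it is nontrivial. Lemma \ref{l:two}, with $A=B$ equal to this image, gives
\begin{equation}\label{eq:s}
s_+=d(G/K_\infty)\ge d(Y).
\end{equation}
The same argument for $\sP^*$ completes the proof of (1).

Next we apply the lemma to the images of $K_1$ and $L_k$ in $G/L_{k-1}$. By \eqref{eq:chains} and \eqref{eq:mult} we obtain (3), and also
\begin{equation}\label{eq:mu}
\mu_k\ne0\iff K_k\ne K_{k-1}\ \text{ and }\ L_k\ne L_{k-1}.
\end{equation}
By \eqref{eq:chains}, the right-hand side holds if $\mu_{k+1}\ne0$ or $s_+s_-\ne0$. This proves (2).

Suppose that $r_{k-1}$ is finite. Since $L_{n+1}/L_1=\eta(L_nK_1/K_1)$ for $n\ge0$, the group $L_{k+1}/L_k$ is isomorphic to the quotient $L_kK_1/L_{k-1}K_1$ of $L_k/L_{k-1}$. So the integer $r_k/r_{k+1}$ divides $r_{k-1}/r_k$, which is (4).

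\emph{Sufficiency.} Put $A_\pm=(\ZZ/2\ZZ)^{s_\pm}$. If $r_{k-1}$ is infinite, put $A_k=(\ZZ/2\ZZ)^{\mu_k}$. Otherwise let $A_k$ be cyclic of order $r_{k-1}r_{k+1}/r_k^2$. Consider
$$
\sP=\operatorname{graph}(\alpha)\times\sR_\infty(A_+)^*\times\sR_\infty(A_-)\times\prod_{k\ge1}\sR_k(A_k),
$$
and denote its invariants by $s'_\pm,\mu'_k,r'_n$. Its automorphic part is $(Y,\alpha)$. We have $G/K_\infty=Y\times A_+^\NN$, and the image of $L_1$ in this group is nontrivial exactly when $s_+\ne0$. So (1), \eqref{eq:mult} and \eqref{eq:s} give $s'_+=s_+$. Similarly $s_-'=s_-$. Moreover,
$$
r'_n=d\Bigl(Y\times A_+^\NN\times A_-^\NN\times\prod_{k>n}A_k^{k-n}\Bigr).
$$
If $r_n$ is finite, then $A_\pm$ are trivial, $r_j=d(Y)$ for large $j$, and the product of the orders telescopes to $r'_n=r_n$. If $r_n$ is infinite, each of the countably many factors has $d\le r_n$, and one of them has $d=r_n$. Indeed, if $\mu_{n+1}\ne0$ this is $A_{n+1}$, by (3); if $\mu_{n+1}=0$, then $r_n=\max\{d(Y),s_+,s_-\}$ by (1) and (2). Hence $r'_n=r_n$ for every $n$.

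If $r_{k-1}$ is finite, then $\mu'_k=r_{k-1}-2r_k+r_{k+1}=\mu_k$. Let $r_{k-1}$ be infinite. If $\mu_k\ne0$, then $A_k$ is nontrivial, so $\mu'_k\ne0$ by \eqref{eq:mu}, and $\mu'_k=r_{k-1}=\mu_k$ by (3). If $\mu_k=0$, then (2) shows that $A_j$ is trivial for $j\ge k$ and that $A_+$ or $A_-$ is trivial. Accordingly $L_k=L_{k-1}$ or $K_k=K_{k-1}$, and $\mu'_k=0$.
\end{proof}

\begin{rems}\label{r:depth}
(1) By condition (2) there is a number $\nu\in\{0,1,\dots,\infty\}$, the \emph{depth} of $\sP$, such that $\mu_k\ne0$ exactly for $k\le\nu$. If $G$ is connected and metrizable, its nontrivial quotients are infinite, so every nonzero multiplicity equals $\aleph_0$.

(2) The operators $S$, $S^*$ and $J_k$ fix no nonzero vector, so $\sP$ is ergodic if and only if $\alpha$ is. An ergodic automorphism of a nontrivial compact metrizable group has completely positive entropy, and hence countable Lebesgue spectrum \cite{Yu}. For ergodic polymorphisms of metrizable groups there are thus only two possibilities for $U_\alpha$, with $d(Y)=1$ and $d(Y)=\aleph_0$, and Theorem \ref{t:main} is an explicit list of all their Markov operators.
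\end{rems}

We write $\mathbb D$ for the closed unit disc and $\mathbb S$ for the unit circle. Put $\Sigma(\alpha)=\mathbb S$ if $\alpha$ has infinite order. Otherwise let $\Sigma(\alpha)$ be the set of all $\ell$-th roots of unity, where $\ell$ ranges over the lengths of the $\alpha$-orbits in $Y\smallsetminus\{1\}$.

\begin{theo}\label{t:spectrum}
Let $\sP$ be a correspondence of a compact group $G$, and let $\mathcal B$ be the space of functions with integral zero in $L^p(G)$, $1\le p\le\infty$, or in $C(G)$. The spectrum $\Sp(V)$ of $V$ on $\mathcal B$ does not depend on $\mathcal B$.
\begin{enumerate}
\item If one of the sequences $(K_n)$, $(L_n)$ is not eventually constant, then $\Sp(V)=\mathbb D$.
\item If both are eventually constant, then $\Sp(V)=\Sigma(\alpha)\cup\{0\}$, unless $\sP$ is the graph of an automorphism, in which case $\Sp(V)=\Sigma(\alpha)$.
\end{enumerate}
\end{theo}

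\begin{proof}
In the case of $C(G)$ we put $p=\infty$. Clearly $\Sp(V)\subset\mathbb D$.

(1) Suppose that $(K_n)$ is not eventually constant. By \eqref{eq:chains} we can choose, for every $n$, a $\pi\in K_n^\perp\smallsetminus K_{n+1}^\perp$ and a $g\in\mathcal H_\pi\subset\mathcal B$ with $\|g\|_p=1$. The functions $g,Vg,\dots,V^ng$ have the same distribution, and $V^{n+1}g=0$. For $|z|<1$ the function $f=\sum_{j=0}^nz^{n-j}V^jg$ satisfies
$$
(V-z)f=-z^{n+1}g,\qquad(1-E_{K_1})f=V^ng.
$$
The second equation gives $\|f\|_p\ge1/2$. Hence $z$ is an approximate eigenvalue.

If $(L_n)$ is not eventually constant, we apply this to $V_{\sP^*}$ and the conjugate exponent $p'$. A function $h\in L^{p'}(G)$ with integral zero defines a functional on $\mathcal B$ of norm between $\frac12\|h\|_{p'}$ and $\|h\|_{p'}$, and the Banach adjoint of $V$ acts on such functionals as $V_{\sP^*}$. So again $z\in\Sp(V)$.

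(2) By \eqref{eq:chains} the cardinalities of the chains with an endpoint are bounded by some $n$, and then $K_n=L_n=N$. The bounded projection $E_N$ commutes with $V$, and $V^n$ vanishes on its kernel. This kernel is nonzero unless $N=\{1\}$, that is, unless $\sP$ is the graph of an automorphism. It remains to find the spectrum of the invertible isometry $U=U_\alpha$ on $E_N\mathcal B$.

If $\alpha$ has infinite order, then $Y$ is infinite and has orbits with more than $2n$ points, for every $n$. So there is a continuous $g$ on $Y$ with integral zero and $\|g\|_p=1$ such that $g,Ug,\dots,U^{2n}g$ have disjoint supports. For $z\in\mathbb S$ put $f=\sum_{j=0}^{2n}\min(j,2n-j)z^{-j}U^jg$. Then $\|(U-z)f\|_p=(2n)^{1/p}$ and $\|f\|_p\ge\frac n2\,n^{1/p}$. Hence the spectrum is $\mathbb S$.

If $\alpha$ has finite order $q$, the spectrum consists of eigenvalues. We may assume $Y\ne\{1\}$. Evaluating an eigenfunction along a typical orbit on which it does not vanish shows that its eigenvalue lies in $\Sigma(\alpha)$. Conversely, let $y\ne1$ have an orbit of length $\ell$, and let $z^\ell=1$. Choose $g\in C(Y)$ with $g(y)=1$ which vanishes at $1$ and on the rest of the orbit. Then $f=\sum_{j=0}^{q-1}z^{-j}U^jg$ satisfies $Uf=zf$, $f(1)=0$ and $f(y)=q/\ell$. So $f-\int f\,d\lambda_Y$ is an eigenfunction in $\mathcal B$ with eigenvalue $z$.
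\end{proof}

\section{Polymorphisms of tori}

Let $\sP$ be any correspondence of $\TT^m$, $m\ge1$, and write $\chi_v$, $v\in\ZZ^m$, for the characters. Then $T$ is an injective homomorphism from the subgroup $\Lambda=K_1^\perp$ into $\ZZ^m$, and
\begin{equation}\label{eq:param}
\sP=\{(x,y):\chi_v(x)=\chi_{Tv}(y)\text{ for all }v\in\Lambda\},\qquad\sP^\perp=\{(v,-Tv):v\in\Lambda\}.
\end{equation}
Every injective homomorphism from a subgroup of $\ZZ^m$ into $\ZZ^m$ arises in this way. When $\rank\Lambda=m$ this is, up to conventions, the parametrization of \cite[Proposition 2.1]{SV}.

Extend $T$ linearly to $\QQ\Lambda$, and put
\begin{equation}\label{eq:X}
X_0=\QQ^m,\qquad X_{n+1}=\{v\in\QQ\Lambda:Tv\in X_n\}.
\end{equation}
These spaces decrease, and remain constant once two of them coincide. Hence $W=X_m$ is the largest subspace with $TW=W$. Passing to $\sP^*$ replaces $T$ by $T^{-1}$ and does not change $W$. For $n\ge m$ we have $K_n^\perp\subset W$, and therefore
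\begin{equation}\label{eq:lattices}
K_n^\perp=\bigcap_{j=0}^{n-1}T^{-j}\Lambda_W,\qquad L_n^\perp=\bigcap_{j=1}^nT^j\Lambda_W,\qquad\text{where }\Lambda_W=\Lambda\cap W.
\end{equation}
Both groups are lattices of full rank in $W$.

\begin{defi}
The \emph{eigenvalues} of $\sP$ are those of $T|_W$. We write $W_+$ and $W_-$ for the sums of those primary components of $T|_W$ whose eigenvalues are algebraic integers and inverses of algebraic integers, respectively. Thus $W_0=W_+\cap W_-$ belongs to the eigenvalues which are algebraic units. Let $W_{\rm per}\subset W_0$ be the space of $T$-periodic vectors, and let $q$ be the order of $T$ on $W_{\rm per}$.
\end{defi}

\begin{theo}\label{t:torus}
Let $\sP$ be a correspondence of $\TT^m$. Each of $s_\pm,\mu_k$ is $0$ or $\aleph_0$, and the following hold.
\begin{enumerate}
\item $s_+\ne0$ if and only if $W_+\ne W_0$, and $s_-\ne0$ if and only if $W_-\ne W_0$.
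\item The depth is infinite if $W_+\ne W$ and $W_-\ne W$. Otherwise it is at most $m$.
\item On the orthocomplement of the constants, $U_\alpha$ is the sum of a part with countable Lebesgue spectrum, present if and only if $W_0\ne W_{\rm per}$, and of $\aleph_0$ copies of the cyclic permutation matrix of order $q$, present if and only if $W_{\rm per}\ne0$. In particular, $\sP$ is ergodic if and only if $W_{\rm per}=0$.
\item $\Sp(V)=\mathbb D$ if some eigenvalue is not a unit, and $\Sp(V)=\{0\}$ if $W=0$. In the remaining cases $\Sp(V)\smallsetminus\{0\}$ is $\mathbb S$ if $W\ne W_{\rm per}$, and the group of $q$-th roots of unity if $W=W_{\rm per}$.
\end{enumerate}
\end{theo}

\begin{proof}
The first assertion is Remark \ref{r:depth}(1). The group $K_\infty^\perp\subset W$ is finitely generated and $T$-invariant, so it lies in $W_+$. If $v\in W_+$, then $\ZZ[T]v$ is finitely generated, so a nonzero multiple of this group lies in $\Lambda_W$. Hence $K_\infty^\perp$ is a full lattice in $W_+$. Similarly $L_\infty^\perp$ is a full lattice in $W_-$, and consequently $N^\perp$ is one in $W_0$.

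(1) We have $s_+\ne0$ if and only if $TK_\infty^\perp\ne K_\infty^\perp$, that is, $\det T|_{W_+}\ne\pm1$. A product of algebraic integers is a unit only if every factor is, so this means $W_+\ne W_0$. For $s_-$ use $\sP^*$.

(2) If $W_+\ne W$, then $K_\infty^\perp$ has smaller rank than every $K_n^\perp$. So $(K_n)$ is not eventually constant, and by \eqref{eq:chains} it increases strictly. If $W_+=W$, the characteristic polynomial of $T|_W$ has integer coefficients and degree at most $m$. The Cayley--Hamilton theorem and \eqref{eq:lattices} then give $K_m=K_\infty$. The same holds for $(L_n)$ and $W_-$, and (2) follows from \eqref{eq:mu}.

(3) The map $T$ is an automorphism of the lattice $N^\perp$. For nonzero $v\in N^\perp$ the orbits of $v,2v,3v,\dots$ have the same length, and they are distinct because $T$ preserves divisibility in $N^\perp$. Infinite orbits exist if and only if $W_0\ne W_{\rm per}$. The lengths of the finite orbits divide $q$. If $W_{\rm per}\ne0$, the length $q$ occurs for a nonzero vector, since $W_{\rm per}$ is not a finite union of proper subspaces. This gives (3).

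(4) By the proof of (2), both $(K_n)$ and $(L_n)$ are eventually constant if and only if $W=W_0$. Now apply Theorem \ref{t:spectrum} and (3).
\end{proof}

\begin{rema}\label{r:SV}
We call a correspondence \emph{left and right nondeterministic} if $K_\infty=L_\infty=G$ (cf.\ \cite[Theorem 2.3]{SV}). By the preceding proof, on a torus this means $W_+=W_-=0$. For endomorphisms the corresponding criterion for the density of $\bigcup_nK_n$ is due to Krzy\.zewski \cite{Kr}; see also \cite{Le}.

If such a toral correspondence is finite-to-one, then $W=\QQ^m$, and so $\Sp(V)=\mathbb D$. This corrects \cite[Theorem 2.6(1)]{SV}, where the spectrum is given as $\{0\}$. The operator is indeed a sum of nilpotent blocks on the orthocomplement of the constants, but their sizes are unbounded. Our references are to the arXiv version of \cite{SV}. We have not seen the text of the erratum to that paper and claim no priority for noticing this point.
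\end{rema}

The next theorem shows in particular that the bound $m$ for a finite depth is attained in every dimension. For an ergodic $\sP$ let $u,\varepsilon_+,\varepsilon_-\in\{0,1\}$ indicate whether $W_0,s_+,s_-$ are nonzero. By Proposition \ref{p:decomp} and Theorem \ref{t:torus}, $(u,\varepsilon_+,\varepsilon_-,\nu)$ is a complete unitary invariant of $V$.

\begin{theo}\label{t:count}
A quadruple $(u,\varepsilon_+,\varepsilon_-,\nu)$ belongs to an ergodic correspondence of $\TT^m$ if and only if one of the following holds:
\begin{enumerate}
\item $\nu=\infty$ and $m\ge2u+1+\max(\varepsilon_+,\varepsilon_-)$;
\item $0\le\nu\le m$, $\varepsilon_+\varepsilon_-=0$ and $0<2u+\varepsilon_++\varepsilon_-\le m$;
\item $1\le\nu\le m$ and $u=\varepsilon_+=\varepsilon_-=0$.
\end{enumerate}
The number of unitary equivalence classes is therefore $6,15,28$ for $m=1,2,3$, and $6m+13$ for $m\ge4$.
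\end{theo}

\begin{proof}
Since $\pm1$ are not eigenvalues, $\dim W_0\ge2u$ and $\dim W_\pm\ge2u+\varepsilon_\pm$. If $\nu=\infty$, then $W_\pm\ne W$, which gives (1). If $\nu<\infty$, then $\nu\le m$, and $\varepsilon_+\varepsilon_-=0$ by Theorem \ref{t:main}(2). The quadruple $(0,0,0,0)$ would make $L^2(\TT^m)$ one-dimensional. So (2) or (3) holds.

To realize (1), let $T$ be block diagonal, with a block $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ if $u=1$, an entry $2$ if $\varepsilon_+=1$, an entry $1/2$ if $\varepsilon_-=1$, and all other diagonal entries equal to $3/2$. Take $\Lambda=\ZZ^m\cap T^{-1}\ZZ^m$. Case (3) is realized by $\sR_\nu(\TT)\times\sR_1(\TT^{m-\nu})$.

In case (2) we may assume that $\varepsilon_-=0$, by passing to $\sP^*$. For every $j\ge2$ fix a polynomial $h_j$ of degree $j$ which is a product of powers of $t^2-t-1$ and $t^3-t-1$. Its roots are units, and none is a root of unity. Let $B$ be the companion matrix of $(t-2)^m$, $h_m$ or $h_2\cdot(t-2)^{m-2}$, according as $(u,\varepsilon_+)$ is $(0,1)$, $(1,0)$ or $(1,1)$. Thus $Be_i=e_{i+1}$ for $i<m$. For $\nu=0$ take $T=B$ on $\ZZ^m$. For $\nu\ge1$ let $T$ be the restriction of $B$ to $\Lambda_\nu$, where
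$$
\Lambda_j=2\ZZ^m+\ZZ e_1+\dots+\ZZ e_{j-1}.
$$
By induction $K_k^\perp=\Lambda_{\nu-k+1}$ for $1\le k\le\nu$, and $K_k^\perp=2\ZZ^m$ for $k\ge\nu$. So $K_k\ne K_{k-1}$ exactly for $k\le\nu$. As $s_-=0$, every chain with a last element is finite, and the depth is $\nu$ by \eqref{eq:chains}.

For $m=1,2,3$ and $m\ge4$, case (1) contains $1,4,5,8$ quadruples, and case (2) contains $m+1$ times $2,3,5,5$ quadruples. Case (3) contains $m$ quadruples.
\end{proof}

\section{Factors, metric isomorphisms and examples}

In \cite[Section 3]{SV} the factors of toral automorphisms by finite subgroups are described as extensions of automorphisms. The spectrum gives an intrinsic criterion, which covers all closed subgroups.

\begin{theo}\label{t:factor}
For a correspondence $\sP$ of $\TT^m$ the following are equivalent:
\begin{enumerate}
\item $\sP$ is a factor of the graph of an automorphism of some torus $\TT^{m'}$;
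\item $\sP$ is connected and all its eigenvalues are units;
\item $\sP$ is connected and $\Sp(V)\ne\mathbb D$.
\end{enumerate}
The least possible $m'$ is $\dim\sP$. If $\sP$ is ergodic, the automorphism can be chosen ergodic in this dimension.
\end{theo}

\begin{proof}
Conditions (2) and (3) are equivalent by Theorem \ref{t:torus}. By duality, (1) means that there are a group $\Gamma\cong\ZZ^{m'}$ containing $\ZZ^m$ and an automorphism $B$ of $\Gamma$ with
\begin{equation}\label{eq:extension}
\Lambda=\ZZ^m\cap B^{-1}\ZZ^m,\qquad T=B|_\Lambda.
\end{equation}
In that case the eigenvalues of $\sP$ are eigenvalues of $B$, hence units. Also $\sP$ is a homomorphic image of $\TT^{m'}$, so it is connected and $\dim\sP\le m'$.

Assume (2) and put $c=m-\rank\Lambda$. By \eqref{eq:param}, $\dim\sP=m+c$, and connectedness means that
\begin{equation}\label{eq:connected}
\Lambda=\{v\in\ZZ^m\cap\QQ\Lambda:Tv\in\ZZ^m\}.
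\end{equation}
We use the basis underlying Kronecker's normal form of a matrix pencil. By \eqref{eq:X}, $T$ induces injections $X_{n+1}/X_{n+2}\to X_n/X_{n+1}$. Choose a basis of $X_{m-1}$ modulo $X_m$, apply $T$, extend the result to a basis of $X_{m-2}$ modulo $X_{m-1}$, and so on. This yields a basis of $\QQ^m$ modulo $W$ consisting of $c$ strings $v,Tv,\dots,T^{k-1}v$. The space $X_1=\QQ\Lambda$ is spanned by $W$ and the vectors which are not last in their strings.

To each string adjoin one new basis vector $w$, obtaining $\QQ^{m+c}\supset\QQ^m$. Let $B$ act as $T$ on $W$, and on the span of $v,\dots,T^{k-1}v,w$ by the companion matrix of the polynomial $h_{k+1}$ from the proof of Theorem \ref{t:count}. Then $B$ extends $T$, and $\QQ^m\cap B^{-1}\QQ^m=\QQ\Lambda$. The characteristic polynomial of $B$ has integer coefficients and constant term $\pm1$. Hence $\Gamma=\ZZ[B]\,\ZZ^m$ is a lattice of rank $m+c$ with $B\Gamma=\Gamma$, and \eqref{eq:connected} gives \eqref{eq:extension}. If $\sP$ is ergodic, no eigenvalue of $B$ is a root of unity.
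\end{proof}

By Theorem \ref{t:torus}, all finite-to-one, left and right nondeterministic toral correspondences have unitarily equivalent Markov operators. We now show that an equivalence induced by a measure-preserving map retains almost all the algebraic structure. From here on all groups are metrizable.

\begin{defi}
A \emph{metric isomorphism} of correspondences $\sP$ of $G$ and $\sP'$ of $G'$ is an isomorphism of measure spaces $\phi\colon(G,\lambda_G)\to(G',\lambda_{G'})$ such that $\phi\times\phi$ sends $\lambda_\sP$ to $\lambda_{\sP'}$. We put
$$
F=\overline{\textstyle\bigcup_n(K_n\cap L_n)},\qquad M_k=K_1\cap L_k,\qquad Z_k=M_k/M_{k-1},
$$
and mark the corresponding objects for $\sP'$ with a prime.
\end{defi}

\begin{prop}\label{p:rigid}
Let $\phi$ be a metric isomorphism of $\sP$ and $\sP'$. Then $d(Z_k)=d(Z_k')$ for all $k\ge1$. If $\sP$ is left and right nondeterministic, there are an algebraic isomorphism $\psi\colon G/F\to G'/F'$ of $\sP_F$ and $\sP'_{F'}$ and an element $t\in G'/F'$ such that
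$$
\phi(x)F'=t\,\psi(xF)\quad\text{for almost every }x\in G.
$$
\end{prop}

\begin{proof}
The unitary operator $\Phi f=f\circ\phi$ intertwines the Markov operators. By \eqref{eq:proj} it maps $L^2(G'/K'_n)$ onto $L^2(G/K_n)$ and $L^2(G'/L'_n)$ onto $L^2(G/L_n)$. So the map $x\mapsto\phi(x)K'_n$ is a.e.\ invariant under left and right translation by each element of $K_n$, and likewise for $L_n$. Put
$$
c_a(x)=\phi(x)^{-1}\phi(xa).
$$
Then $c_a\in K'_n$ a.e.\ if $a\in K_n$, and $c_a\in L'_n$ a.e.\ if $a\in L_n$.

In particular $c_a\in M'_k$ a.e.\ for $a\in M_k$. Together with the same statement for $\phi^{-1}$, this shows that $\Phi L^2(G'/M_k')=L^2(G/M_k)$. So $\phi$ induces compatible isomorphisms of the measure spaces $G/M_k$ and $G'/M'_k$. The conditional measures on the fibres of $G/M_{k-1}\to G/M_k$ are copies of $\lambda_{Z_k}$. Hence $Z_k$ and $Z'_k$ have the same finite order or are both infinite.

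Now let $K_\infty=L_\infty=G$, and let $a\in K_n$, $b\in L_n$. For a.e.\ $x$, the elements $c_a(bx)$ and $c_a(x)$ both lie in $K'_n$ and are congruent modulo $L_n'$. They are therefore congruent modulo $F'$. Letting $n$ grow, we see that $x\mapsto c_a(x)F'$ is invariant under the dense group $\bigcup_nL_n$. It is thus a.e.\ equal to a constant $\psi(a)$.

The map $a\mapsto c_a$ is continuous for convergence in measure, and $\bigcup_nK_n$ is dense. So $c_aF'$ is a.e.\ equal to a constant $\psi(a)$ for every $a\in G$, and $\psi$ is continuous. The identity $c_{aa'}(x)=c_a(x)c_{a'}(xa)$ shows that $\psi$ is a homomorphism. It is trivial on each $K_n\cap L_n$, and hence on $F$. By Fubini's theorem, $\phi(x)F'=t\psi(xF)$ a.e.\ for some $t$.

By the first paragraph $\sP'$ is also left and right nondeterministic, so $\phi^{-1}$ likewise induces a continuous affine map. The two affine maps are inverse to each other a.e., hence everywhere, and so $\psi$ is bijective. Comparing supports of Haar measures gives $(t,t)\cdot(\psi\times\psi)(\sP_F)=\sP'_{F'}$. A coset containing the identity is the subgroup itself, so $(\psi\times\psi)(\sP_F)=\sP'_{F'}$.
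\end{proof}

The next proposition accounts for the group $F$. It is a measurable counterpart of the decompositions of group shifts and group codes due to Kitchens \cite{Ki} and to Forney and Trott \cite{FT}.

\begin{prop}\label{p:split}
If $F=K_n\cap L_n$ for some $n\ge1$, then $\sP$ is metrically isomorphic to $\sP_F\times\prod_{k=1}^n\sR_k(Z_k)$.
\end{prop}

\begin{proof}
We use the following observation twice. Let $\{1\}=\Gamma_0\subset\dots\subset\Gamma_r$ be closed normal subgroups of a compact metrizable group $\Gamma$. Let $\rho_i\colon\Gamma_i\to C_i$ be continuous surjective homomorphisms with kernels $\Gamma_{i-1}$, and let $b_i\colon\Gamma\to C_i$ be Borel maps with $b_i(xg)=b_i(x)\rho_i(g)$ for $g\in\Gamma_i$. Then
$$
x\mapsto(x\Gamma_r,b_1(x),\dots,b_r(x))
$$
is a Borel bijection onto $\Gamma/\Gamma_r\times\prod_iC_i$ which preserves Haar measure. For $r=1$ bijectivity is clear, and the image measure is $C_1$-invariant and projects to $\lambda_{\Gamma/\Gamma_1}$. The general case follows by induction, since $b_2,\dots,b_r$ factor through $\Gamma/\Gamma_1$.

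For $0\le j<n$ and $j\le k\le n$ consider the closed normal subgroup
$$
F_{j,k}=\{g\in F:(g,h)\in\sP^j\text{ for some }h\in M_k\}.
$$
As $M_j\subset L_j$, we have $F_{j,j}=F\cap K_j$. Also $F_{j,n}=F\cap K_{j+1}$. Indeed, if $g\in F\cap K_{j+1}$, then $(g,h)\in\sP^j$ for some $h\in K_1$, and $h\in K_1\cap L_{n+j}\subset K_1\cap F=M_n$; the other inclusion is clear. In lexicographic order these groups therefore increase from $\{1\}$ to $F$.

Let $j<k$. The element $h\in M_k$ is determined by $g\in F_{j,k}$ modulo $M_j$. So $\rho_{j,k}(g)=hM_{k-1}$ defines a continuous homomorphism $F_{j,k}\to Z_k$ with kernel $F_{j,k-1}$. Each $h\in M_k$ satisfies $(g,h)\in\sP^j$ for some $g\in L_{k-j}$, and then $g\in K_{j+1}$. Hence $\rho_{j,k}$ maps the subgroup $L_{k-j}\cap K_{j+1}$ of $F_{j,k}$ onto $Z_k$.

Identify $Z_k$ with the image of $M_k$ in $G/L_{k-1}$. A Borel section for the cosets of this subgroup gives a Borel map $a_k\colon G/L_{k-1}\to Z_k$ with $a_k(xz)=a_k(x)z$ for $z\in Z_k$. For $0\le j<k\le n$ put
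$$
b_{j,k}(x)=a_k(x'L_{k-1}),\qquad\text{where }(x,x')\in\sP^j.
$$
This is well defined and Borel, because $x\mapsto x'L_j$ is a continuous homomorphism. It satisfies $b_{j,k}(xg)=b_{j,k}(x)\rho_{j,k}(g)$ for $g\in F_{j,k}$. By the observation,
$$
\Theta(x)=\bigl(xF,(b_{j,k}(x))_{0\le j<k\le n}\bigr)
$$
is an isomorphism of the measure spaces $G$ and $G/F\times\prod_{k=1}^nZ_k^k$. By construction,
\begin{equation}\label{eq:register}
b_{j,k}(y)=b_{j+1,k}(x)\qquad\text{for }(x,y)\in\sP\text{ and }j\le k-2.
\end{equation}

We apply the observation again, now with $\Gamma=\sP$. First use the subgroups $\{1\}\times(L_1\cap K_k)$, $k\le n$, with the maps $(x,y)\mapsto b_{k-1,k}(y)$. This is legitimate because $\rho_{k-1,k}$ maps $L_1\cap K_k$ onto $Z_k$ with kernel $L_1\cap K_{k-1}$. The last of these subgroups is the kernel of the first projection of $\sP\cap(F\times F)$. That projection is onto $F$: for $g\in F$ there is an $h\in K_{n-1}$ with $(g,h)\in\sP$, and $h\in K_{n-1}\cap L_{n+1}\subset F$. So we can continue with the preimages of the groups $F_{j,k}$ in $\sP\cap(F\times F)$ and the maps $(x,y)\mapsto b_{j,k}(x)$.

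It follows that under $\lambda_\sP$ the variables $(xF,yF)\in\sP_F$, $b_{j,k}(x)$ and $b_{k-1,k}(y)$ are independent and Haar distributed. In view of \eqref{eq:register}, $\Theta\times\Theta$ sends $\lambda_\sP$ to the Haar measure of $\sP_F\times\prod_k\sR_k(Z_k)$.
\end{proof}

\begin{theo}\label{t:metric}
Two left and right nondeterministic toral correspondences $\sP$ and $\sP'$ are metrically isomorphic if and only if $\sP_F$ and $\sP'_{F'}$ are algebraically isomorphic and $d(Z_k)=d(Z'_k)$ for every $k\ge1$.
\end{theo}

\begin{proof}
Necessity is Proposition \ref{p:rigid}. The metric isomorphism class of $\sR_k(Z)$ depends only on $k$ and the measure space $(Z,\lambda_Z)$, hence only on $k$ and $d(Z)$. So sufficiency follows from Proposition \ref{p:split}, once we know that $K_n\cap L_n$ is eventually constant for every toral correspondence.

For $n\ge m$ the annihilator of $K_n\cap L_n$ is the sum $K_n^\perp+L_n^\perp$ of the lattices \eqref{eq:lattices}. It is enough to bound its index in $W\cap\ZZ^m$ independently of $n$. For all but finitely many primes $p$, the module $\Lambda_W\otimes\ZZ_p$ equals $(W\cap\ZZ^m)\otimes\ZZ_p$ and is invariant under $T^{\pm1}$. Such primes never divide the index.

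For any other prime $p$, split $W\otimes\QQ_p$ into the $T$-invariant subspaces on which the eigenvalues have $p$-adic absolute value $\le1$ and $>1$. The first contains a full $\ZZ_p$-lattice $A$ with $TA\subset A$, and the second a full $\ZZ_p$-lattice $A'$ with $T^{-1}A'\subset A'$. After scaling, both $A$ and $T^{-1}A'$ lie in $\Lambda_W\otimes\ZZ_p$. Then $A\subset K_n^\perp\otimes\ZZ_p$ and $A'\subset L_n^\perp\otimes\ZZ_p$ for all $n\ge m$. Since $A\oplus A'$ has full rank, the $p$-part of the index is bounded.
\end{proof}

\begin{exas}
Let $\sP_{k,l}=\{(x,y)\in\TT^2:kx=ly\}$, so that $\Lambda=k\ZZ$ and $T=l/k$.

(1) For $\sP_{3,2}$ the integers $3^{n-1},2\cdot3^{n-2},\dots,2^{n-1}$ form a chain of cardinality $n$. The Markov operator is $1\oplus\bigoplus_{k\ge1}\aleph_0J_k$, and $\Sp(V)=\mathbb D$.

(2) The correspondences $\sP_{3,2}$ and $\sP_{3,-2}$ have unitarily equivalent Markov operators and the same groups $K_n=(3^n\ZZ)^\perp$ and $L_n=(2^n\ZZ)^\perp$. Here $F$ is trivial and the eigenvalues differ, so they are not metrically isomorphic. By Proposition \ref{p:rigid}, the only metric automorphisms of $\sP_{3,2}$ are $x\mapsto\pm x$.

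(3) For $\sP_{6,4}$ and $\sP_{10,14}$ we have $F=K_1\cap L_1=\{0,1/2\}$. By Proposition \ref{p:split}, both $\sP_{6,4}\times\sP_{5,7}$ and $\sP_{3,2}\times\sP_{10,14}$ are metrically isomorphic to $\sP_{3,2}\times\sP_{5,7}\times\sR_1(\ZZ/2\ZZ)$. They are not algebraically isomorphic, since the dual of an isomorphism would have to preserve both eigenlines of $T$ and match $6\ZZ\times5\ZZ$ with $3\ZZ\times10\ZZ$.

(4) The register $\sR_m(\TT)$ is connected and has spectrum $\{0\}$. By Theorem \ref{t:factor} it is a factor of an ergodic automorphism of $\TT^{m+1}$, but of no automorphism of $\TT^m$. Its automorphic part is trivial, in contrast with the factors by finite subgroups in \cite[Theorem 3.3]{SV}.
\end{exas}

\begin{rems}
(1) For nonergodic polymorphisms of groups other than tori, Theorem \ref{t:main} keeps $\alpha$ as a parameter. We have not listed the possible operators $U_\alpha$ in that generality; such a list would include the cycle types of all automorphisms of finite groups.

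(2) The nondeterminism hypothesis in Theorem \ref{t:metric} cannot be omitted. The endomorphisms $x\mapsto2x$ and $x\mapsto-2x$ of $\TT$ have trivial $F$ and are not algebraically isomorphic, but both are metrically isomorphic to the one-sided Bernoulli shift with weights $(1/2,1/2)$.
\end{rems}

\end{document}
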